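# Bézout estimates and a corona theorem from a finite geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fricain, Hartmann, Ross and Timotin proved a sharp estimate for the minimal solution of Bézout's equation $AR+BS=1$. We prove it in a few lines, using only Lagrange interpolation, a finite geometric series and division by $A$. The same formula gives short proofs of their extension to several polynomials and of their corona theorem for rational de Branges–Rovnyak spaces, with the same bounds.

## 1. Introduction

Throughout, $\alpha_1,\dots,\alpha_n$ are distinct complex numbers, and

$$
A(z)=\prod_{j=1}^n (z-\alpha_j)^{m_j},\qquad N=\deg A\ge 1,\qquad m=\max_j m_j .
$$

We write $\mathscr P_d$ for the space of polynomials of degree at most $d$, with $\deg 0=-\infty$. We write $\|p\|$ for the largest modulus of a coefficient of $p$.

If a polynomial $B$ vanishes at no $\alpha_j$, there is a unique pair of polynomials $(R,S)$ with

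$$
AR+BS=1,\qquad \deg R<\deg B,\qquad \deg S<N .
$$

This pair is called the *minimal solution*. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 1.5]). *For every $K\in\mathbb N$ there is a constant $C$, depending only on $A$ and $K$, with the following property. If $B\in\mathscr P_K$, $\|B\|\le1$, and $|B(\alpha_j)|\ge\delta>0$ for all $j$, then the minimal solution satisfies*

$$
\big(\|R\|^2+\|S\|^2\big)^{1/2}\le C\,\delta^{-m}.
$$

### Previous work

Cramer's rule for the Sylvester matrix gives this bound with $\delta^{-N}$ in place of $\delta^{-m}$. The only earlier proof of the sharp bound that I know is the one in [1]. Theorem numbers and descriptions of proofs refer to the arXiv version of that paper; I have not compared it with the journal text.

That proof estimates $S$ by Hermite interpolation. Most of its work goes into $R$, which it studies through the zeros of $B$. This takes the Sylvester resultant, a reduction to simple zeros, four lemmas, and an induction on $\deg B$ with cases according to the size and separation of those zeros.

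In [1], Theorem 1 is then extended to several polynomials by the plank theorem. From the extension the authors deduce their second main theorem, a corona theorem that generalizes work of Luo [3].

A later paper by the same authors [2] uses contour integrals to prove a bound $C\delta_*^{-2}$. There $\delta_*$ bounds from below both $|B|$ at the zeros of $A$ and $|A|$ at the zeros of $B$. That bound does not give Theorem 1: for $A=z^m$ and $B=z-\delta$ it yields only $C\delta^{-2m}$.

### What is new

The three theorems in this note are due to [1]. What is new is their proofs, which all rest on one identity:

$$
U=1-BL,\quad W=(1+U+\dots+U^{m-1})L\qquad\Longrightarrow\qquad BW+U^m=1. \tag{1}
$$

This is the textbook device for lifting an inverse modulo a nilpotent ideal. The point is that it already gives the sharp exponent when $L$ interpolates $1/B$ at the *distinct* zeros of $A$.

Section 2 contains the entire proof of Theorem 1. It uses no derivatives, determinants, limits, induction or case distinctions, and the zeros of $B$ never appear. Sections 3 and 4 apply the same identity to several polynomials and to the corona theorem.

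## 2. Proof of Theorem 1

Let $\|p\|_1$ be the sum of the moduli of the coefficients of $p$, so that $\|p\|\le\|p\|_1$ and $\|pq\|_1\le\|p\|_1\|q\|_1$. Write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $A$ and $K$. We have $\|B\|_1\le K+1$. Also $\delta\le|B(\alpha_1)|\lesssim1$, so lower powers of $1/\delta$ can be absorbed into higher ones.

Let $\lambda_j(z)=\prod_{k\ne j}\frac{z-\alpha_k}{\alpha_j-\alpha_k}$, and put

$$
L=\sum_{j=1}^n\frac{\lambda_j}{B(\alpha_j)},\qquad U=1-BL,\qquad W=(1+U+\dots+U^{m-1})L .
$$

Then $\|L\|_1\lesssim\delta^{-1}$ and $\|U\|_1\lesssim\delta^{-1}$, and hence $\|W\|_1\lesssim\delta^{-m}$.

Since $U$ vanishes at every $\alpha_j$, the polynomial $A$ divides $U^m=1-BW$. Let $S$ be the remainder of $W$ on division by $A$. Then $A$ also divides $1-BS$, and the quotient $R=(1-BS)/A$ has degree less than $\deg B$. So $(R,S)$ is the minimal solution.

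Taking the quotient or the remainder on division by $A$ is a linear operation. Both operations are therefore bounded on the finite-dimensional space $\mathscr P_{m(N+K)}$, which contains $W$ and $1-BS$. Thus

$$
\|S\|_1\lesssim\|W\|_1\lesssim\delta^{-m},\qquad 
\|R\|_1\lesssim\|1-BS\|_1\lesssim\delta^{-m}.\qquad\blacksquare
$$

**Remark (sharpness).** It is shown in [1] that the exponent $m$ cannot be lowered when $A=z^m$. The same example works for every $A$ and every $K\ge1$. Suppose $m_1=m$, and take

$$
B(z)=\frac{z-\alpha_1-t}{1+|\alpha_1|}
$$

with $t>0$ small. The hypotheses hold with $\delta=t/(1+|\alpha_1|)$. Here $R$ is the constant $1/A(\alpha_1+t)$, whose modulus has order $t^{-m}$.

## 3. Several polynomials

For $x,y$ in $\mathbb C^r$ or $\ell^2$, let $|x|$ be the Hilbert space norm and put $x\cdot y=\sum_i x_iy_i$.

**Theorem 2** ([1, Theorem 4.2]). *Let $B_1,\dots,B_r\in\mathscr P_K$ and $\delta>0$ satisfy $\sum_i\|B_i\|^2\le1$ and $\sum_i|B_i(\alpha_j)|^2\ge\delta^2$ for all $j$. Then there are $R\in\mathscr P_{K-1}$ and $S_1,\dots,S_r\in\mathscr P_{N-1}$ such that*

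$$
AR+\sum_i B_iS_i=1,\qquad \Big(\|R\|^2+\sum_i\|S_i\|^2\Big)^{1/2}\le C\,\delta^{-m},
$$

*where $C$ depends only on $A$ and $K$.*

*Proof.* Regard $B=(B_1,\dots,B_r)$ as a polynomial with coefficients in $\mathbb C^r$, and let $\|\cdot\|_1$ be the sum of the norms of the coefficients. Then $\|B\|_1\le K+1$, and $\|P\cdot Q\|_1\le\|P\|_1\|Q\|_1$ by the Cauchy–Schwarz inequality. Replace $1/B(\alpha_j)$ by the usual pointwise solution of a corona problem:

$$
v_j=\frac{\overline{B(\alpha_j)}}{|B(\alpha_j)|^2},\qquad L=\sum_{j=1}^n\lambda_jv_j . \tag{2}
$$

Then $|v_j|\le\delta^{-1}$, and the scalar polynomial $U=1-B\cdot L$ vanishes at every $\alpha_j$.

The proof in Section 2 now applies word for word, with vector-valued $W$ and $S=(S_1,\dots,S_r)$, and with $R=(1-B\cdot S)/A$. Its constants do not depend on $r$, because each coefficient of a quotient or remainder is a fixed scalar linear combination of the coefficients of the dividend. Finally, $\sum_i\|S_i\|^2\le\|S\|_1^2$. $\blacksquare$

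## 4. The corona theorem

### Setting

Let $\mathbb D$ be the unit disk and $\mathbb T$ its boundary. Let $b$ be a rational function in the closed unit ball of $H^\infty$ that is not a finite Blaschke product. Let $a$ be its Pythagorean mate, that is, the rational outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\mathbb T$.

From now on, the $\alpha_j$ are the zeros of $a$ on $\mathbb T$ and the $m_j$ are their multiplicities. Implied constants depend only on $b$. We quote two results, both of which are also quoted in [1].

**(F1)** ([4, 5]) The de Branges–Rovnyak space $\mathscr H(b)$ is the direct sum of $AH^2$ and $\mathscr P_{N-1}$. An equivalent norm on it is given by

$$
\|Ag+p\|_b^2=\|g\|_{H^2}^2+\|p\|_{H^2}^2\qquad(g\in H^2,\ p\in\mathscr P_{N-1}).
$$

As in [1], we work with this norm.

**(F2)** (Carleson's corona theorem [6], in the form due to Rosenblum, Tolokonnikov and Uchiyama; see [7, 8, 9].) Suppose $\Phi:\mathbb D\to\ell^2$ is analytic and $0<\delta\le|\Phi|\le1$. Then there is an analytic $E:\mathbb D\to\ell^2$ with

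$$
\Phi\cdot E=1,\qquad \sup_{\mathbb D}|E|\le C_0\,\kappa(\delta),\qquad\text{where }\ \kappa(\delta)=1+\frac1{\delta^{2}}\log\frac1\delta
$$

and $C_0$ is an absolute constant.

For a sequence $\Phi=(\varphi_i)$ of multipliers of $\mathscr H(b)$, let $\|\Phi\|_M$ be its column multiplier norm:

$$
\|\Phi\|_M^2=\sup_{\|f\|_b\le1}\ \sum_i\|\varphi_if\|_b^2 .
$$

We use the same notation for a single multiplier.

**Theorem 3** ([1, Theorem 6.5]). *Suppose $\|\Phi\|_M\le1$ and $|\Phi|\ge\delta>0$ on $\mathbb D$. Then there is a sequence $\Psi$ of multipliers of $\mathscr H(b)$ such that*

$$
\Phi\cdot\Psi=1\ \text{ on }\mathbb D,\qquad \|\Psi\|_M\lesssim\delta^{-m}\kappa(\delta).
$$

We use three routine properties of the multiplier norm.

1. For a scalar multiplier $u$, we have $\|u\Phi\|_M\le\|u\|_M\|\Phi\|_M$. For a constant $v\in\ell^2$, we have $\|v\|_M=|v|$ and, by Cauchy–Schwarz, $\|\Phi\cdot v\|_M\le|v|\,\|\Phi\|_M$.

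2. Polynomials are multipliers. Indeed, multiplication by $z$ is isometric on $AH^2$, and it maps the finite-dimensional space $\mathscr P_{N-1}$ into $\mathscr P_N\subset\mathscr H(b)$.

3. For $z\in\mathbb D$, we have $|\Phi(z)|\le\|\Phi\|_M$. Indeed, if $c_z>0$ is the norm of evaluation at $z$, then $|\Phi(z)|\,|f(z)|\le c_z\|\Phi\|_M$ whenever $\|f\|_b\le1$. Now take the supremum over such $f$.

### Proof of Theorem 3

By property 3 we have $\delta\le|\Phi|\le1$, so (F2) supplies $E=(E_i)$. If $a$ has no zeros on $\mathbb T$, the statement is read with $A=1$ and $m=0$. Then $\mathscr H(b)=H^2$, and $\Psi=E$ works. So assume $N\ge1$.

Since $\sum_i\|\varphi_i\|_b^2\le\|1\|_b^2=1$, (F1) gives

$$
\Phi=AG+B,
$$

where $G$ lies in the $\ell^2$-valued Hardy space and $B$ is a polynomial with coefficients in $\ell^2$. As $t\uparrow1$, we have $|G(t\alpha_j)|\le\|G\|_{H^2}(1-t^2)^{-1/2}$ and $A(t\alpha_j)=O(1-t)$. Hence $\Phi(t\alpha_j)\to B(\alpha_j)$ in $\ell^2$, and so $|B(\alpha_j)|\ge\delta$.

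Define $v_j$ and $L$ by (2), and put

$$
U=1-\Phi\cdot L,\qquad W=(1+U+\dots+U^{m-1})L,\qquad \Psi=W+U^mE .
$$

As in (1), $\Phi\cdot\Psi=(1-U^m)+U^m=1$. Since $U=1-\sum_j\lambda_j\,(\Phi\cdot v_j)$, properties 1 and 2 give $\|L\|_M\lesssim\delta^{-1}$ and $\|U\|_M\lesssim\delta^{-1}$. Therefore

$$
\|W\|_M\lesssim\delta^{-m},\qquad \|U^m\|_M\lesssim\delta^{-m}. \tag{3}
$$

It remains to estimate $U^mE$. The polynomial $u=1-B\cdot L$ vanishes at every $\alpha_j$, so $A$ divides $u^m$. Also $U-u=-A\,(G\cdot L)\in AH^2$. Since $U$ and $u$ are bounded on $\mathbb D$,

$$
U^m=u^m+(U-u)\sum_{k=0}^{m-1}U^ku^{m-1-k}\in AH^2 .
$$

So for every $f=Ag+p$ in $\mathscr H(b)$, the function $U^mf=AU^mg+pU^m$ equals $Ah$ for some $h\in H^2$. By the definition of the norm,

$$
\sum_i\|E_iU^mf\|_b^2=\sum_i\|E_ih\|_{H^2}^2\le\sup_{\mathbb D}|E|^2\,\|h\|_{H^2}^2=\sup_{\mathbb D}|E|^2\,\|U^mf\|_b^2 .
$$

Thus $\|U^mE\|_M\le C_0\,\kappa(\delta)\,\|U^m\|_M$. Together with (3), this gives $\|\Psi\|_M\lesssim\delta^{-m}\kappa(\delta)$. $\blacksquare$

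### Comparison with the earlier proof

Two ideas in this section come from [1], where part of the argument is credited to Luo [3]. One is to pass to boundary values at the $\alpha_j$. The other is to correct an approximate solution by an $H^\infty$ corona solution.

The difference is that we apply (1) directly in the multiplier algebra, where the estimates follow from submultiplicativity. The following ingredients of the proof in [1] are then not needed:

- the polynomial Bézout estimates and the plank theorem;
- the truncation to finitely many functions;
- the identification of the multiplier algebra with $\mathscr H(b)\cap H^\infty$;
- the characterization of bounded column multipliers [1, Lemma 6.2].

## References

[1] E. Fricain, A. Hartmann, W. T. Ross and D. Timotin, *Sharp estimates of the solutions to Bézout's polynomial equation and a corona theorem*, J. Geom. Anal. 33 (2023), article 256; arXiv:2205.00740.

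[2] E. Fricain, A. Hartmann, W. T. Ross and D. Timotin, *An analytic approach to estimating the solutions of Bézout's polynomial identity*, arXiv:2310.12734.

[3] S. Luo, *Some aspects of function theory for Dirichlet-type spaces*, Ph.D. thesis, University of Tennessee, 2014. See also arXiv:1401.7053.

[4] C. Costara and T. Ransford, *Which de Branges–Rovnyak spaces are Dirichlet spaces (and vice versa)?*, J. Funct. Anal. 265 (2013), 3204–3218.

[5] E. Fricain, A. Hartmann and W. T. Ross, *Concrete examples of $\mathscr H(b)$ spaces*, Comput. Methods Funct. Theory 16 (2016), 287–306.

[6] L. Carleson, *Interpolations by bounded analytic functions and the corona problem*, Ann. of Math. 76 (1962), 547–559.

[7] M. Rosenblum, *A corona theorem for countably many functions*, Integral Equations Operator Theory 3 (1980), 125–137.

[8] V. A. Tolokonnikov, *Estimates in the Carleson corona theorem, ideals of the algebra $H^\infty$, a problem of Sz.-Nagy*, Zap. Nauchn. Sem. LOMI 113 (1981), 178–198.

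[9] S. Treil and B. D. Wick, *The matrix-valued $H^p$ corona problem in the disk and polydisk*, J. Funct. Anal. 226 (2005), 138–172.
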